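\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Nzero}{\mathsf{N}_0}
\newcommand{\E}[1]{\mathsf{E}\bigl[#1\bigr]}
\newcommand{\kKL}{\kappa_{\mathrm{KL}}}

\title{The Oversampling Gain in Capacity per Unit-Cost\\ by Interpolating Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Koch--Lapidoth lower bound on the capacity per unit-cost of the
hard-limited Gaussian channel sampled at twice the Nyquist rate is derived,
with a slightly better constant, from two moments of a sinc-weighted sum of
the output signs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We revisit the Gaussian channel of bandwidth $\WW$ and double-sided noise
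spectral density $\Nzero/2$ whose receiver keeps only the signs of its
samples. Without quantization, the capacity per unit-cost is $1/\Nzero$
\cite{shannon}. With signs taken at the Nyquist rate, it drops to
$2/(\pi\Nzero)\approx 0.637/\Nzero$ \cite{viterbi}. Gilbert \cite{gilbert} and
Shamai \cite{shamai} found that faster sampling helps on the noiseless
channel. Koch and Lapidoth \cite{KL} proved that it also helps at low power:
at twice the Nyquist rate, about $0.747/\Nzero$ is achievable.

Their proof uses binary symbols and the three samples nearest to each symbol.
It expands bivariate and trivariate Gaussian distribution functions, bounds
the remainders in the presence of intersymbol interference, and computes the
posterior for every sign pattern. It then optimizes the pulse and approximates
the optimizer by pulses with summable tails.

The work closest to ours is that of Zhang \cite{zhang}. He uses Gaussian
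symbols and a linear combination of the samples next to each symbol, so that
only second moments are needed. He optimizes the combining weights and
evaluates the rate numerically. With an optimized pulse, his low-power slope
almost coincides with that of \cite{KL}. We borrow this second-moment
approach, which also underlies the bounds of Mezghani and Nossek \cite{MN} for
quantized channels with correlated noise. Related calculations give the
efficiency of oversampled one-bit correlators in radio astronomy \cite{TMS}.

What we add is a choice of statistic for which nothing has to be optimized. We
send Shannon's input, namely independent Gaussian symbols on sinc pulses. The
samples then form two interleaved Nyquist grids, and \emph{on each grid the
signs are independent}. To estimate a symbol, we add its own sign to the sinc
interpolation of the signs on the other grid. The variance of this sum has
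just one cross term, which the convexity of the arcsine bounds. The result is
\[
 \frac{4}{\pi\bigl(1+\arcsin(2/\pi)\bigr)}\,\frac{1}{\Nzero}
 \approx 0.753\,\frac{1}{\Nzero}.
\]

Section~\ref{sec:channel} fixes the model, and Section~\ref{sec:capacity}
states the theorem and the two classical facts behind it. All three are proved
in Section~\ref{sec:proof}. Section~\ref{sec:summary} explains where the
savings come from.

\section{Channel Model}
\label{sec:channel}

The model is that of \cite{KL}. Real symbols $X_\ell$ modulate a unit-energy
pulse $g(\cdot)$ of bandwidth at most $\WW$:
\[
 X(t)=\frac{1}{\sqrt{2\WW}}\sum_{\ell\in\mathbb Z}
 X_\ell\, g\Bigl(t-\frac{\ell}{2\WW}\Bigr).
\]
Independent white Gaussian noise is added, and the sum goes through an ideal
lowpass filter of cutoff $\WW$ and a hard-limiter. The filter leaves
$X(\cdot)$ unchanged. With time $\tau$ measured in units of $1/(2\WW)$, the
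input and output of the hard-limiter are therefore
\[
 V_\tau=X\Bigl(\frac{\tau}{2\WW}\Bigr)+Z_\tau
 \qquad\text{and}\qquad Y_\tau=\sgn V_\tau .
\]
Here $\sgn 0=1$, and $\{Z_\tau\}$ is a zero-mean Gaussian process with
$\E{Z_\tau Z_{\tau'}}=\WW\Nzero\sinc(\tau-\tau')$, where
$\sinc\tau=\sin(\pi\tau)/(\pi\tau)$ and $\sinc 0=1$. Sampling at rate $4\WW$
reveals $Y_\tau$ for $\tau\in\mathbb Z$ and for $\tau\in\mathbb Z+\frac12$.

\section{Channel Capacity and Capacity per Unit-Cost}
\label{sec:capacity}

Write $\mathbf Y_k=(Y_{k-1/2},Y_k,Y_{k+1/2})$ and $A_1^n=(A_1,\dots,A_n)$.
Following \cite{KL}, the capacity in nats per second and the capacity per
unit-cost are
\begin{equation}
\label{eq:capacity}
 C_{\frac1{4\WW}}(\PP)\triangleq\liminf_{n\to\infty}\,\sup
 \frac{2\WW}{n}I(X_1^n;\mathbf Y_1^n),
 \qquad
 \dot C_{\frac1{4\WW}}(0)\triangleq\limsup_{\PP\downarrow0}
 \frac{C_{\frac1{4\WW}}(\PP)}{\PP}.
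\end{equation}
The supremum ranges over the pulses above and over input laws with
$\frac1n\sum_{k=1}^n\E{X_k^2}\le\PP$. As in the proof in \cite{KL}, we take
$X_1^n$ to be a block of a doubly infinite sequence of independent and
identically distributed (IID) symbols. (Setting the symbols outside the block
to zero gives the same bound; see Appendix~\ref{app:block}.)

\begin{theorem}[Main Result]
\label{thm:main}
Let $\theta\triangleq\arcsin(2/\pi)$ and
$\kappa\triangleq\frac{4}{\pi(1+\theta)}\approx0.753$. For every $\PP>0$,
\begin{equation}
\label{eq:allP}
 C_{\frac1{4\WW}}(\PP)\ge
 -\WW\log\Bigl(1-\frac{\kappa\,\PP}{\PP+\WW\Nzero}\Bigr).
\end{equation}
Consequently,
\begin{equation}
\label{eq:slope}
 \dot C_{\frac1{4\WW}}(0)\ge\frac{\kappa}{\Nzero}>\frac34\,\frac1{\Nzero}.
\end{equation}
\end{theorem}
\begin{proof}
Deferred to Section~\ref{sub:main}.
\end{proof}

This contains \cite[Thm.~1]{KL}, which asserts
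$\dot C_{\frac1{4\WW}}(0)\ge\kKL/\Nzero$ for an explicit number $\kKL$,
reported there as $0.747$. Appendix~\ref{app:constants} records that number
and the arithmetic showing $\kKL<3/4<\kappa$.

We need two classical facts. The first consists of Bussgang's formula for the
hard-limiter \cite{bussgang} and the arcsine law \cite{sheppard,vanvleck}. The
second is the usual linear-estimation bound for a Gaussian input (compare
\cite[Prop.~1]{zhang}).

\begin{proposition}
\label{prop:signs}
Let $U$ and $V$ be zero-mean and jointly Gaussian, with positive variances and
correlation coefficient $r$. Then
\[
 \E{U\sgn V}=r\sqrt{\tfrac2\pi\E{U^2}}
 \qquad\text{and}\qquad
 \E{\sgn U\,\sgn V}=\tfrac2\pi\arcsin r .
\]
\end{proposition}

\begin{proposition}
\label{prop:info}
Let $X$ be zero-mean Gaussian of variance $\PP>0$, and let $T$ take finitely
many real values, with $\E{T^2}>0$. Then
\[
 I(X;T)\ge-\frac12\log\biggl(1-\frac{\E{XT}^2}{\PP\,\E{T^2}}\biggr).
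\]
\end{proposition}

\section{Proofs}
\label{sec:proof}

\subsection{Two Facts on Gaussian Variables}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Scale $U$ and $V$ to unit variance. Since $U-rV$ is independent of $V$, we
have $\E{U\sgn V}=r\,\E{|V|}=r\sqrt{2/\pi}$. Next, realize $U$ and $V$ as the
inner products of a standard Gaussian vector in the plane with two unit
vectors at angle $\arccos r$. Their signs differ on two opposite sectors of
that angle, hence with probability $\frac1\pi\arccos r$. Thus
$\E{\sgn U\,\sgn V}=1-\frac2\pi\arccos r=\frac2\pi\arcsin r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
Put $a=\E{XT}/\E{T^2}$. Conditioning does not increase differential entropy,
and the Gaussian law maximizes it for a given second moment \cite{cover}. So
\[
 h(X\mid T)\le h(X-aT)\le
 \frac12\log\biggl(2\pi e\Bigl(\PP-\frac{\E{XT}^2}{\E{T^2}}\Bigr)\biggr).
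\]
Subtract this from $h(X)=\frac12\log(2\pi e\PP)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sub:main}

Let the $X_\ell$ be IID zero-mean Gaussian of variance $\PP$, let
$g(t)=\sqrt{2\WW}\sinc(2\WW t)$, and put
$\gamma\triangleq\PP/(\PP+\WW\Nzero)$.

\subsubsection{The Correlations of the Signs}

Parseval's identity for the functions $f\mapsto e^{2\pi if\tau}$ on
$[-\frac12,\frac12]$ reads
\begin{equation}
\label{eq:parseval}
 \sum_{\ell\in\mathbb Z}\sinc(\tau-\ell)\sinc(\tau'-\ell)=\sinc(\tau-\tau').
\end{equation}
Hence $V_\tau=\sum_\ell X_\ell\sinc(\tau-\ell)+Z_\tau$ converges in mean
square, and the $X_k$ and $V_\tau$ are jointly Gaussian with
\[
 \E{X_kV_\tau}=\PP\sinc(\tau-k),\qquad
 \E{V_\tau V_{\tau'}}=(\PP+\WW\Nzero)\sinc(\tau-\tau').
\]
Proposition~\ref{prop:signs} turns these into
\begin{equation}
\label{eq:corr}
 \E{X_kY_\tau}=\sqrt{\frac{2\gamma\PP}{\pi}}\,\sinc(\tau-k),\qquad
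 \E{Y_\tau Y_{\tau'}}=\frac2\pi\arcsin\bigl(\sinc(\tau-\tau')\bigr).
\end{equation}
In particular, the signs $Y_\tau$, $\tau\in\mathbb Z+\frac12$, are
orthonormal.

\subsubsection{Interpolating the Signs}

Fix an integer $m\ge1$, let
$\mathcal H_m\triangleq\{\pm\frac12,\pm\frac32,\dots,\pm(m-\frac12)\}$, and
define
\[
 T_k\triangleq Y_k+\sum_{\tau\in\mathcal H_m}\sinc(\tau)\,Y_{k+\tau},
 \qquad
 s_m\triangleq\sum_{\tau\in\mathcal H_m}\sinc^2(\tau).
\]
By \eqref{eq:parseval} with $\tau=\tau'=\frac12$, we have $s_m\to1$ as
$m\to\infty$. From \eqref{eq:corr} and orthonormality,
\begin{align*}
 \E{X_kT_k}&=\sqrt{\frac{2\gamma\PP}{\pi}}\,(1+s_m),\\
 \E{T_k^2}&=1+s_m+\frac4\pi\sum_{\tau\in\mathcal H_m}
 \sinc(\tau)\arcsin(\sinc\tau)\;\le\;1+s_m+2\theta s_m .
\end{align*}
For the inequality, note that $|\sinc\tau|\le2/\pi$ on $\mathcal H_m$. The
arcsine is odd and is convex on $[0,1]$, so
$0\le r\arcsin r\le\frac\pi2\theta r^2$ whenever $|r|\le2/\pi$. It follows
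that
\begin{equation}
\label{eq:ratio}
 \frac{\E{X_kT_k}^2}{\PP\,\E{T_k^2}}\ge\gamma\kappa_m,
 \qquad\text{where}\quad
 \kappa_m\triangleq\frac2\pi\,\frac{(1+s_m)^2}{1+s_m+2\theta s_m}
 \xrightarrow[m\to\infty]{}\kappa .
\end{equation}

\subsubsection{Bounding $I(X_1^n;\mathbf Y_1^n)$}

Let $n>2m$. For $m<k\le n-m$, the statistic $T_k$ is a function of
$\mathbf Y_1^n$. Therefore
\[
 I(X_1^n;\mathbf Y_1^n)
 =\sum_{k=1}^n I(X_k;\mathbf Y_1^n,X_1^{k-1})
 \ge\sum_{k=m+1}^{n-m}I(X_k;T_k)
 \ge-\frac{n-2m}{2}\log(1-\gamma\kappa_m).
\]
The equality is the chain rule for independent symbols. The first inequality
is data processing, and the second is Proposition~\ref{prop:info} with
\eqref{eq:ratio}. Multiply by $2\WW/n$, let $n\to\infty$, and then let
$m\to\infty$. This gives \eqref{eq:allP}. Dividing by $\PP$ and letting
$\PP\downarrow0$ gives \eqref{eq:slope}. \qed

\section{Summary and Conclusion}
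\label{sec:summary}

At twice the Nyquist rate, the hard-limiter preserves more than three quarters
of the unquantized capacity per unit-cost, even if the transmitter keeps the
input designed for the unquantized channel.

Two features keep the argument short. First, signal and noise are Gaussian
with the same spectral shape. The correlations between the signs are then
known exactly and do not depend on $\PP$, so there are no remainder terms and
no tail conditions on the pulse. Second, the signs on the shifted grid are
orthonormal. A long window is then as easy to analyze as three samples, and it
gains enough to make any optimization of the pulse or the weights unnecessary.
We do not claim that $\kappa$ is the best constant.

\appendix

\section{Appendix to Section~\ref{sec:capacity}}

\subsection{The Two Constants}
\label{app:constants}

Since $\sin0.695>0.695-0.695^3/6>0.639>2/\pi$, we have $\theta<0.695$. Hence
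$\pi(1+\theta)<5.33<16/3$, that is, $\kappa>3/4$.

The constant in \cite[Thm.~1]{KL} is
\[
 \kKL=\frac2\pi\left[
 \frac{\bigl(\frac{g_1}2+\frac{g_0}4+u\bigr)^2}{\frac14+\frac\theta\pi}
 +8\Bigl(\frac{g_0}4-u\Bigr)^2
 +\frac{\bigl(\frac{g_1}2-\frac{g_0}4-u\bigr)^2}{\frac14-\frac\theta\pi}
 \right],
\]
where $\rho=2/\pi$, $\lambda=1.4$, and
\[
 (g_0,g_1)=\frac{(1+\rho\lambda,\ \rho+\lambda/2)}
 {\sqrt{\lambda^2/2+2\rho\lambda+1}},
 \qquad
 u=\frac{g_1}{\pi}\arcsin\frac{\rho}{\sqrt{1-\rho^2}}
 -\frac{g_0}{2\pi}\arcsin\frac{\rho^2}{1-\rho^2}.
\]
To within $10^{-4}$, we have $g_0=0.9750$, $g_1=0.6891$, $u=0.0967$, and
$\theta/\pi=0.2197$. The three terms in the bracket are thus below $1$,
$0.174$, and $0.001$. Their sum is below $1.175<3\pi/8$, so $\kKL<3/4$.

\subsection{Symbols Outside the Block}
\label{app:block}

Suppose that \eqref{eq:capacity} is read with $X_\ell=0$ for
$\ell\notin\{1,\dots,n\}$. Fix $m$, and let $d\ge m$ and $d<k\le n-d$. For
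$\tau\in\mathcal H_m\cup\{0\}$, removing the outside symbols changes
$V_{k+\tau}$ by a zero-mean variable of variance at most
$\PP\sum_{|j|>d}\sinc^2(\tau-j)$, which tends to zero as $d\to\infty$. The
original $V_{k+\tau}$ has a fixed Gaussian density, so the probability that
its sign changes also tends to zero, uniformly in $n$ and $k$. Since $T_k$ is
bounded, $\E{X_kT_k}$ and $\E{T_k^2}$ change by amounts that vanish uniformly
as well. Summing $I(X_k;T_k)$ over $d<k\le n-d$ and letting $n$, $d$, and $m$
tend to infinity in this order again gives \eqref{eq:allP}.

\end{document}
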